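\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ex}{\mathscr E}
\newcommand{\tg}{\widetilde g}
\newcommand{\tu}{\widetilde u}
\newcommand{\bj}{\mathbf j}
\newcommand{\sa}{\mathsf a}
\newcommand{\sw}{\mathsf w}
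\newcommand{\sy}{\mathsf y}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\diver}{div}

\title[Short proofs for the free-boundary IPM equations]{Short proofs of well-posedness for the free-boundary incompressible porous media equations with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wan and Yang recently proved three theorems on the free-boundary incompressible porous media equations with surface tension: local well-posedness for large data, convergence as the surface tension tends to zero, and global well-posedness near a strictly stratified equilibrium.
We give shorter proofs of all three, using no paralinearization, symbolic calculus or Besov kernel estimates.
The global theorem is obtained in a stronger norm, and for every integer Sobolev index $m>d/2+3$ in place of $m\ge2d+5$.
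\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fluid of variable density moving through a porous medium below a capillary surface is described by a third-order parabolic equation for the surface, coupled to a transport equation in the bulk.
The Cauchy theory of this incompressible porous media (IPM) system was developed by Wan and Yang \cite{WY}.
We reprove their three main theorems.
The only results used without proof are the standard ones listed in Appendix~\ref{app}.

\subsection{The equations}
Let $d\ge1$, $D=d+1$, and $\cO=\R^d$ or $\mathbb T^d$.
In $\Omega_f=\{b(x)<y<f(t,x)\}$ the velocity, pressure and density satisfy
\[
 u+\nabla p=-\rho e_{d+1},\qquad \diver u=0,\qquad \rho_t+u\cdot\nabla\rho=0 .
\]
On the surface $y=f$ we impose
\[
 f_t=u_{d+1}-u_x\cdot\nabla f,\qquad p=\sigma H(f),\qquad H(f)=-\diver\frac{\nabla f}{\sqrt{1+|\nabla f|^2}} .
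\]
In finite depth, the bottom $b=-\ell_0+b_0$, with $\ell_0>0$ and $b_0\in H^\infty(\cO)$, is impermeable.
In infinite depth, $b=-\infty$; we then put $\ell_0=1$ and ignore all conditions on the bottom and the depth.

\subsection{The system on a fixed domain}
We follow \cite{LN,WY}.
Write $\rho=\gamma(y)+g$ with $\gamma$ smooth, and set $\Gamma(y)=\int_0^y\gamma$.
At Sobolev index $s$, the derivatives of $\gamma$ of orders $1,\dots,\lceil s\rceil+3$ are assumed bounded on the relevant range.
Let $\Lambda=\langle D_x\rangle$ and $\cS=\cO\times I$, where $I=(-1,0)$ in finite depth and $I=(-\infty,0)$ in infinite depth.
The flattening map is $\Phi_f=(x,\varrho_f)$, with $\varrho_f=\varrho_\flat+\Ex f$ and
\[
 (\varrho_\flat,\Ex)=\bigl(\ell_0z-ze^{-\lambda(z+1)\Lambda}b_0,\ (1+z)e^{\lambda z\Lambda}\bigr)
 \quad\text{or}\quad(\varrho_\flat,\Ex)=\bigl(z,\ e^{\lambda z\Lambda}\bigr),
\]
respectively.
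By Plancherel's theorem, $\Ex:H^{r-1/2}(\cO)\to H^r(\cS)$ is bounded for $r\ge0$.
On bounded subsets of $H^p$, $p>1+d/2$, the Jacobian $J_f=\partial_z\varrho_f$ equals $f-b+O(\lambda)$ in finite depth and $1+O(\lambda)$ in infinite depth.
We fix $\lambda>0$ so small that $J_{f_0}$ is bounded below for the data considered.
Solutions are understood to satisfy $\inf J_f>0$.

For $\mathbf p=(p_x,p_z)$ with $p_z>0$, put
\[
 A(\mathbf p)=\begin{pmatrix}p_zI_d&-p_x\\-p_x^{\mathsf T}&(1+|p_x|^2)/p_z\end{pmatrix},\qquad A_f=A(\nabla\varrho_f).
\]
A \emph{test function} is a function $\phi$ with $\nabla\phi\in L^2(\cS)$ and $\phi|_{z=0}=0$.
Given $(f,h,\tg)$, define $v$, with $\nabla v\in L^2$, by
\begin{equation}\label{pressure}
 v|_{z=0}=h,\qquad \bj=-A_f\nabla v-\tg e_z,\qquad \int_\cS\bj\cdot\nabla\phi=0\quad\text{for all test functions},
\end{equation}
and set
\begin{equation}\label{fields}
 \cF=j_z|_{z=0},\quad
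 \tu=\Bigl(\frac{j_x}{J_f},\ j_z+\frac{\nabla_x\varrho_f\cdot j_x}{J_f}\Bigr),\quad
 \cV=\frac{\bj-(\Ex\cF)e_z}{J_f},\quad \cQ=-\gamma'(\varrho_f)\tu_{d+1}.
\end{equation}
The Dirichlet--Neumann operator is $\mathcal G[f]h=-\cF(f,h,0)$.
If $\tg=g\circ\Phi_f$ and $h=h_f:=\Gamma(f)+\sigma H(f)$, then $v=(p+\Gamma)\circ\Phi_f$ and $\tu=u\circ\Phi_f$.
The equations become
\begin{equation}\tag{FIPM}\label{FIPM}
 f_t=\cF,\qquad \tg_t+\cV\cdot\nabla\tg=\cQ,\qquad\text{with the fields evaluated at }(f,h_f,\tg).
\end{equation}
On solutions, $\cV$ and $\cQ$ are the fields $V_f$ and $Q_f$ of \cite{WY}.
We have written $\Ex\cF$ in place of $\partial_t\varrho_f$.
As a result, $\cV$ is tangent to $\partial\cS$ for \emph{every} triple $(f,h,\tg)$, whether or not it solves the system.

\subsection{Previous results}
For constant density, \eqref{FIPM} is the one-phase Muskat problem.
With surface tension it was treated by abstract parabolic methods in \cite{ES}, and by paradifferential methods in \cite{N}, building on \cite{NP}.
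Flynn and Nguyen \cite{FN} proved convergence at the rate $\sqrt\sigma$ as $\sigma\to0$.

On fixed domains, the stability of stratified densities goes back to Elgindi \cite{El}.
For channels, see \cite{CCL,Park,BMN}; these works impose compatibility conditions on higher normal derivatives at the walls.
The sharp Sobolev result on $\R^2$ was obtained in \cite{BCSW}, using the isopycnal coordinates of \cite{BD} and a time-integrable velocity bound, and in \cite{LL}, using an energy weighted by a power of $\rho_y$.

The free-boundary problem with variable density was solved locally for $\sigma=0$ by Latocca and Nguyen \cite{LN}.
For $\sigma>0$, the only proofs we know are those of \cite{WY}.

\subsection{Main results}
Let $Z_T^r=C_TH^r(\cO)\cap L^2_TH^{r+3/2}(\cO)$.
The theorems below are Theorems 1.1, 1.2 and 1.4 of \cite{WY}, the last with a larger range of $m$.

\subsubsection{Fixed surface tension}
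\begin{theorem}\label{thm:local}
Let $\sigma>0$ and $s>(d+3)/2$.
Let $f_0\in H^{s+1}(\cO)$ with $\inf(f_0-b)>0$, and let $g_0\in H^s(\Omega_{f_0})$, or equivalently $\tg_0\in H^s(\cS)$.
For some $T>0$, \eqref{FIPM} has exactly one solution with these data such that
\begin{equation}\label{class}
 f\in Z_T^{s+1},\qquad \tg\in C_TH^s,\qquad \tu,\cV\in L^2_TH^s,\qquad f_t\in L_T^2H^{s-1/2}.
\end{equation}
The solution map is continuous from $H^{s+1}\times H^s$ into these spaces.
The time $T$ and the bounds are uniform for bounded data with a common lower bound on $J_{f_0}$, and for $\sigma$ in compact subsets of $(0,\infty)$.
\end{theorem}

\subsubsection{Vanishing surface tension}
The stability functional of \cite{LN} is $\mathcal T(f)=\gamma(f)-\mathcal G[f]\Gamma(f)$.

\begin{theorem}\label{thm:limit}
Let $s>(d+5)/2$ and $R_0,a_0,h_0>0$.
There are $\varepsilon,T,C>0$, depending only on these numbers, $d$, $b$ and $\gamma$, for which the following holds.
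Assume
\[
 \|f_0\|_{H^{s+1}}\le R_0,\qquad\|\tg_0\|_{H^s}\le\varepsilon,\qquad\mathcal T(f_0)\ge2a_0,\qquad f_0-b\ge2h_0 .
\]
For each $\sigma\in[0,1]$ there is a unique solution $(f^\sigma,\tg^\sigma)$ on $[0,T]$.
It lies in the class \eqref{class} if $\sigma>0$, and in $(C_TH^s\cap L^2_TH^{s+1/2})\times C_TH^s$ if $\sigma=0$.
It satisfies $\mathcal T(f^\sigma)\ge a_0$, $f^\sigma-b\ge h_0$, and
\begin{gather*}
 \|f^\sigma\|_{C_TH^s\cap L^2_TH^{s+1/2}}+\sqrt\sigma\|f^\sigma\|_{C_TH^{s+1}\cap L^2_TH^{s+3/2}}+\sigma\|f^\sigma\|_{L^2_TH^{s+5/2}}\le C,\\
 \|\tg^\sigma\|_{C_TH^s}+\|(\tu^\sigma,\cV^\sigma,\cQ^\sigma)\|_{L^2_TH^s}\le C,\\
 \|f^\sigma-f^0\|_{C_TH^{s-1}\cap L^2_TH^{s-1/2}}+\|\tg^\sigma-\tg^0\|_{C_TH^{s-1}}\le C\sqrt\sigma .
\end{gather*}
\end{theorem}

\subsubsection{Global solutions near a stratified equilibrium}
Now let $\cO=\R^d$, $b=-1$ and $\sigma>0$.
Assume $c:=\gamma(0)>0$, and $0<c_*\le-\gamma'\le C_*$ near $[-1,0]$.
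Suppose $\rho$ is strictly decreasing in $y$, equals $c$ on the surface, and equals $\gamma(-1)$ on the bottom.
Then we define $\eta$ and $U$ on $\cS$ by
\[
 \rho(t,x,z+\eta)=\gamma(z),\qquad U(t,x,z)=u(t,x,z+\eta).
\]
Thus $\eta|_{z=0}=f$ and $\eta|_{z=-1}=0$.
The norms used in \cite{WY} are
\begin{gather*}
 \|h\|_{X_m}^2=\|h\|_{L^2}^2+\|h_{zz}\|_{L^2}^2+\||D_x|^mh\|_{L^2}^2,\qquad
 \mathcal B_{\rm low}(h)=\int_{|\xi|<1}|\xi|^{-1}\|\widehat h(\xi,\cdot)\|_{H^2(I)}\dd\xi,\\
 \mathcal W_d(h)=\inf\Bigl\{\iint(1+|\xi|)\,|\widehat{k}(\xi,\zeta)|\dd\zeta\dd\xi:\ k|_\cS=h\Bigr\}.
\end{gather*}

\begin{definition}
A datum $(f_0,\tg_0)\in H^{m+1}\times H^m$ is \emph{compatible} if it has positive depth, $\rho_0$ takes the boundary values above, $-\partial_y\rho_0\ge c_*/2$, and
\[
 \varepsilon:=\|f_0\|_{H^{m+1}}+\|\tg_0\|_{H^m}+\mathcal B_{\rm low}(\eta_0)<\infty .
\]
\end{definition}

\begin{theorem}\label{thm:global}
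Let $m>d/2+3$ be an integer.
There are $\varepsilon_*,C>0$ such that each compatible datum with $\varepsilon\le\varepsilon_*$ has a unique global solution.
Its depth and density stay positive, $\rho_y<0$, and
\begin{equation}\label{global}
 \sup_{t\ge0}\bigl(\|\eta\|_{X_m}^2+\|f\|_{H^{m+1}}^2\bigr)+\int_0^\infty\|U\|_{X_m}^2\dd t+\varepsilon\int_0^\infty\mathcal W_d(U)\dd t\le C\varepsilon^2 .
\end{equation}
For each finite $T$ it lies in the class \eqref{class} with $s=m$, and depends continuously in that class on $(f_0,\tg_0)\in H^{m+1}\times H^m$.
In \eqref{global} one may replace $\|h\|_{X_m}$ by the larger norm $\|\Lambda^{m-2}h\|_{H^2(\cS)}$.
\end{theorem}

\subsection{Proof strategy and organization}

For Theorem~\ref{thm:local} we freeze the leading operator at a smooth interface, as is customary in parabolic theory (compare \cite{ES}).
The frozen operator is a product of two nonnegative symmetric operators, so it is coercive for the inner product defined by one of them.
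One contraction then solves the coupled system.
This replaces the paralinearization, the scalar Galerkin scheme and the staggered iteration of \cite{WY}.
Continuous dependence follows from Kato's density argument \cite{Kato}.

Theorem~\ref{thm:limit} rests on one $L^2$ estimate for the linearized problem.
It uses Alinhac's good unknown \cite{Al}, and an energy combining the Taylor coefficient with the linearized curvature, familiar from water waves \cite{La}.
Applied to $\partial_if$, it gives the weighted and unweighted bounds together.
Applied to differences, it gives the rate and constructs the solution with $\sigma=0$, so the existence theorem of \cite{LN} is not needed.

For Theorem~\ref{thm:global} we keep the outline of \cite{WY}: density coordinates, an energy inequality, a time-integrable velocity bound, and a finite-time bound for $\|\tg\|_{H^m}$.
The operator $D_\xi$ below, and the idea of correcting an energy for the Laplacian of $\eta$ by a boundary term, also come from \cite{WY}.
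We make two changes.
\begin{enumerate}
\item With $J=1+\eta_z$, the quantity $\omega=\partial_z\log J+J\Delta_x\eta$ solves a transport equation whose nonlinear terms are quadratic in dissipated quantities.
(The use of $\log J$ is related to the weight in \cite{LL}.)
We can therefore estimate $\omega$ directly with $m-2$ horizontal derivatives.
This replaces the relative, normal and paraproduct-corrected tangential energies of \cite{WY}.
\item In the resulting norm, the nonlinear sources have as many vertical derivatives as the linear estimate requires of initial data.
The velocity bound then follows from the spectral theorem and Duhamel's formula.
No endpoint kernel estimate in $B^{1/2}_{2,1}$ is needed.
\end{enumerate}

Section~\ref{sec:ell} contains the elliptic estimates.
Sections~\ref{sec:fixed} and~\ref{sec:lwp} prove Theorem~\ref{thm:local}, Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}, and Sections~\ref{sec:lin} and~\ref{sec:gwp} prove Theorem~\ref{thm:global}.
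We use the product and composition rules of Appendix~\ref{app:prod} without comment.
The bracket $\langle\cdot,\cdot\rangle$ is the $L^2(\cO)$ pairing, and $c_0$ denotes a small positive constant.

\section{Elliptic estimates}\label{sec:ell}

\subsection{The pressure gradient}
\begin{lemma}\label{lem:ell}
Let $p>D/2+1$.
Let $A$ be a symmetric matrix with $A\ge R^{-1}$ and $\|A-A(\ell_0e_z)\|_{H^p}\le R$.
Suppose $v|_{z=0}=h$ and $\int(A\nabla v+G)\cdot\nabla\phi=0$ for all test functions. Then
\begin{align}
 \|\nabla v\|_{H^r}&\le C_R\bigl(\|h\|_{H^{r+1/2}}+\|G\|_{H^r}\bigr),\qquad0\le r\le p,\label{ell}\\
 \|\nabla v\|_{H^{p+1}}&\le C_R\bigl(\|h\|_{H^{p+3/2}}+\|G\|_{H^{p+1}}+(1+\|\nabla A\|_{H^p})\|\nabla v\|_{H^p}\bigr).\label{elltame}
\end{align}
\end{lemma}

\begin{proof}
For $r=0$, apply the Lax--Milgram lemma to $v-\Ex h$.
Suppose \eqref{ell} holds for some $r\le p$.
By difference quotients, a horizontal derivative $\partial_iv$ solves the same problem with data $\partial_ih$ and $\partial_iG+(\partial_iA)\nabla v$.
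The equation $\diver(A\nabla v+G)=0$ then gives $v_{zz}$. Hence
\[
 \|\nabla v\|_{H^{r+1}}\le C_R\bigl(\|h\|_{H^{r+3/2}}+\|G\|_{H^{r+1}}+\|\nabla v\|_{H^r}+\|\nabla A\otimes\nabla v\|_{H^r}\bigr).
\]
If $r\le p-1$, then $\nabla A\in H^{p-1}$ multiplies $H^r$, so \eqref{ell} passes from $r$ to $r+1$.
This gives $r=1$, then $0\le r\le1$ by interpolation, and then all $r\le p$.
The displayed inequality with $r=p$ gives \eqref{elltame}.
\end{proof}

We also record Green's formula and a trace inequality.
If $\nabla\chi\in L^2(\cS)$ and $k=\chi|_{z=0}\in H^{1/2}$, then
\begin{equation}\label{green}
 \int_\cS\bj\cdot\nabla\chi=\langle\cF,k\rangle,\qquad\|k\|_{H^{1/2}}\le C\bigl(\|\nabla\chi\|_{L^2}+\|k\|_{H^{-1}}\bigr).
\end{equation}
The second inequality is the usual trace bound at frequencies $|\xi|\ge1$, and is trivial at lower frequencies.

\subsection{The fields and the boundary pressure}
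Let $\cU^p_R$ be the convex set of $f$ with $\|f\|_{H^{p+1/2}}\le R$ and $J_f\ge1/R$.
The tuple $X=(\nabla v,\tu,\cV,\cQ,\cF)$ is linear in $(h,\tg)$.
In the norm $\|X\|_{\cX^r}$ we measure $\cF$ in $H^{r-1/2}(\cO)$ and the other entries in $H^r(\cS)$.

\begin{lemma}\label{lem:fields}
Let $D/2+1<p\le s$, let $f,f_1,f_2\in\cU_R^p$, and put $N_r=\|h\|_{H^{r+1/2}}+\|\tg\|_{H^r}$.
For $r\in\{p-1,p\}$,
\begin{equation}\label{X}
 \|X(f,h,\tg)\|_{\cX^r}\le C_RN_r,\qquad
 \|X(f_1,h,\tg)-X(f_2,h,\tg)\|_{\cX^r}\le C_R\|f_1-f_2\|_{H^{r+1/2}}N_r .
\end{equation}
If $p+1\le s$, then also
\begin{equation}\label{Xtame}
 \|X(f,h,\tg)\|_{\cX^{p+1}}\le C_R\bigl(N_{p+1}+(1+\|f\|_{H^{p+3/2}})N_p\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The coefficients in \eqref{pressure} and \eqref{fields} are multipliers of the algebra $H^r(\cS)$.
Their differences are bounded in $H^r$ by $C_R\|f_1-f_2\|_{H^{r+1/2}}$.
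Apply \eqref{ell} to $v$, and to $v_1-v_2$, for which $h=0$ and $G=(A_{f_1}-A_{f_2})\nabla v_2$.
With the trace theorem this gives \eqref{X}.
For \eqref{Xtame}, use \eqref{elltame} and the tame product rule.
\end{proof}

Let $\sa(q)$ be the Hessian of $\sqrt{1+|q|^2}$, which is positive definite.
Put $\delta f=f_1-f_2$, and let $\bar\gamma$ and $\bar\sa$ be the averages of $\gamma(f)$ and $\sa(\nabla f)$ over the segment from $f_2$ to $f_1$.
Then, for $r\le s$,
\begin{equation}\label{hf}
 h_{f_1}-h_{f_2}=\bar\gamma\,\delta f-\sigma\diver(\bar\sa\nabla\delta f),\qquad
 \|h_f\|_{H^{r+1/2}}\le C_R\bigl(\|f\|_{H^{r+1/2}}+\sigma\|f\|_{H^{r+5/2}}\bigr).
\end{equation}

\section{Estimates at fixed surface tension}\label{sec:fixed}

In this section and the next, $s>D/2+1$, $r\in\{s-1,s\}$, $T\le1$, and $\sigma$ lies in a compact subset of $(0,\infty)$.
Set $\|w\|_{\cZ^r}=\|w\|_{Z_T^{r+1}}+\|w_t\|_{L^2_TH^{r-1/2}}$.
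Interpolation between $H^{r-1/2}$ and $H^{r+1}$ gives
\begin{equation}\label{T16}
 \|w-w(0)\|_{C_TH^{r+1/2}}\le CT^{1/6}\|w\|_{\cZ^r}.
\end{equation}
Fix $f_*\in\cU^s_{2R}\cap H^\infty$, and put
\[
 \sa_*=\sa(\nabla f_*),\qquad L_*=1-\diver(\sa_*\nabla),\qquad P=\sigma\,\mathcal G[f_*]L_* .
\]
Constants $C_*$ may depend on finitely many higher Sobolev norms of $f_*$.
Constants $c_R$, $C_R$ and $C_M$ do not.

\subsection{The frozen equation}
\begin{lemma}\label{lem:frozen}
For $T\le1/C_*$, the problem $w_t+Pw=F$, $w(0)=w_0$ has a unique solution in $\cZ^r$, and
\[
 \|w\|_{\cZ^r}\le C_R\bigl(\|w_0\|_{H^{r+1}}+\|F\|_{L_T^2H^{r-1/2}}\bigr).
\]
\end{lemma}

\begin{proof}
Give $H^{r+1}$ the inner product $(w,k)_r=\langle L_*\Lambda^rw,\Lambda^rk\rangle$.
It is equivalent to the usual one, with constants $C_R$.
Since $\sa_*$ multiplies $H^{3/2}$ with norm at most $C_R$,
\[
 |(F,k)_r|\le C_R\|F\|_{H^{r-1/2}}\|k\|_{H^{r+5/2}} .
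\]
As $L_*:H^{5/2}\to H^{1/2}$ is an isomorphism, this pairing identifies $H^{r-1/2}$ with the dual of $H^{r+5/2}$.

Let $h=L_*w$, and let $v$ solve \eqref{pressure} for $(f_*,h,0)$.
By Green's formula,
\[
 \sigma^{-1}(Pw,w)_r=\int_\cS\Lambda^r(A_{f_*}\nabla v)\cdot\Lambda^r\nabla v+\bigl\langle\Lambda^r\mathcal G[f_*]h,[L_*,\Lambda^r]w\bigr\rangle .
\]
The coefficients are smooth, so each commutator with a power of $\Lambda$ gains one derivative.
By \eqref{ell} and the trace inequality in \eqref{green}, the right side is at least
\[
 c_R\|h\|_{H^{r+1/2}}^2-C_*\|w\|_{H^{r+5/2}}\|w\|_{H^{r+3/2}} .
\]
Pairing $\Lambda^{r+3/2}h$ with $\Lambda^{r+3/2}w$ gives $\|w\|_{H^{r+5/2}}\le C_R\|h\|_{H^{r+1/2}}+C_*\|w\|_{H^{r+3/2}}$.
After interpolation,
\[
 (Pw,w)_r\ge c_R\|w\|_{H^{r+5/2}}^2-C_*\|w\|_{H^{r+1}}^2 .
\]
Also $\|Pw\|_{H^{r-1/2}}\le C_R\|w\|_{H^{r+5/2}}+C_*\|w\|_{H^{r+1}}$, by \eqref{X} and the tame product rule.
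Lions' theorem (Appendix~\ref{app:lions}) gives the solution.
Its energy identity and Gronwall's inequality give the bound once $C_*T\le1$.
\end{proof}

\subsection{The remainder}
For $\Theta=(f,\tg)$, write $X(\Theta)=X(f,h_f,\tg)$ and $\cR(\Theta)=\cF(f,h_f,\tg)+Pf$.
Let $\cK$ be the set of $\Theta\in\cZ^s\times C_TH^{s-1}$ with
\[
 \|f\|_{\cZ^s}+\|\tg\|_{L^\infty_TH^s}\le M,\qquad\|f-f_*\|_{C_TH^{s+1/2}}\le\epsilon .
\]
We assume that the ball of radius $\epsilon$ about $f_*$ in $H^{s+1/2}$ lies in $\cU^s_{2R}$, and that the constant pair $(f_*,0)$ lies in $\cK$.
For two elements of $\cK$, let $\delta$ denote differences and put $d_r=\|\delta f\|_{\cZ^r}+\|\delta\tg\|_{L_T^\infty H^r}$.
By weak compactness, $\cK$ is complete for $d_{s-1}$.

\begin{lemma}\label{lem:rem}
On $\cK$ we have $\|X\|_{L^2_T\cX^s}\le C_M$, $\|\delta X\|_{L_T^2\cX^r}\le C_Md_r$, and
\begin{equation}\label{rem}
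 \|\delta\cR\|_{L_T^2H^{r-1/2}}\le C_M\bigl((\epsilon+T^{1/6})d_r+\|\delta f(0)\|_{H^{r+1/2}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\bar\sa-\sa_*\|_{L^\infty}\le C_R\epsilon$ and $\|\bar\sa-\sa_*\|_{L^2_TH^{r+3/2}}\le C_M$.
Moreover $\|\nabla\delta f\|_{L^\infty}\le C\|\delta f\|_{H^{r+1/2}}$.
So \eqref{hf} and the tame product rule give, for $\delta h=h_{f_1}-h_{f_2}$,
\begin{align*}
 \|\delta h\|_{L^2_TH^{r+1/2}}&\le C_Md_r,\\
 \|\delta h-\sigma L_*\delta f\|_{L^2_TH^{r+1/2}}&\le C_M\bigl(\epsilon d_r+\|\delta f\|_{C_TH^{r+1/2}}\bigr).
\end{align*}
The bounds for $X$ now follow from \eqref{X}. By linearity,
\begin{align*}
 \delta\cR={}&\bigl[\cF(f_1,\delta h,0)-\cF(f_*,\delta h,0)\bigr]+\cF(f_*,\delta h-\sigma L_*\delta f,0)\\
 &+\cF(f_1,0,\delta\tg)+\bigl[\cF(f_1,h_{f_2},\tg_2)-\cF(f_2,h_{f_2},\tg_2)\bigr].
\end{align*}
By \eqref{X}, each term is bounded by $C_M\bigl((\epsilon+\sqrt T)d_r+\|\delta f\|_{C_TH^{r+1/2}}\bigr)$.
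Conclude with \eqref{T16}.
\end{proof}

\section{Local well-posedness}\label{sec:lwp}

\subsection{Existence and uniqueness}
Let $\|f_0\|_{H^{s+1}}+\|\tg_0\|_{H^s}\le R$ and $J_{f_0}\ge1/R$.
We choose $M$, then $\epsilon$, then $f_*$, then $T$, with bounds depending only on $R$.
Take for $f_*$ a Fourier truncation of $f_0$ with $\|f_0-f_*\|_{H^{s+1/2}}\le\epsilon/4$.
If $M\ge2R$, the assumptions made on $\cK$ hold for small $\epsilon$ and $T$.

For $\bar\Theta\in\cK$, define $\mathcal I\bar\Theta=(f,\tg)$ by
\[
 f_t+Pf=\cR(\bar\Theta),\qquad\tg_t+\cV(\bar\Theta)\cdot\nabla\tg=\cQ(\bar\Theta),\qquad(f,\tg)(0)=(f_0,\tg_0).
\]
The field $\cV(\bar\Theta)$ is tangent to $\partial\cS$, so the transport estimate \eqref{transport} applies.
Comparing $\bar\Theta$ with $(f_*,0)$ in \eqref{rem} gives
\[
 \|\cR(\bar\Theta)\|_{L_T^2H^{s-1/2}}\le C_M(\epsilon+T^{1/6})+C_*\sqrt T\le1
\]
for small $\epsilon$ and $T$.
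If also $C_M\sqrt T\le1$, then Lemma~\ref{lem:frozen} and \eqref{transport} give $\|f\|_{\cZ^s}+\|\tg\|_{C_TH^s}\le C_R$.
We take $M$ larger than this constant.
By \eqref{T16}, $\|f-f_*\|_{C_TH^{s+1/2}}\le\epsilon$ for small $T$.
Thus $\mathcal I$ maps $\cK$ into the closed subset $\cK_0\subset\cK$ of pairs with initial value $(f_0,\tg_0)$.

The difference of two densities solves a transport equation with source $\delta\cQ-\delta\cV\cdot\nabla\tg_2$.
The norm of this source in $L^1_TH^{s-1}$ is at most $C_M\sqrt T\,d_{s-1}$.
With Lemmas~\ref{lem:frozen} and~\ref{lem:rem}, we get
\[
 d_{s-1}(\mathcal I\bar\Theta_1,\mathcal I\bar\Theta_2)\le C_M(\epsilon+T^{1/6})\,d_{s-1}(\bar\Theta_1,\bar\Theta_2)\qquad\text{on }\cK_0 .
\]
Hence $\mathcal I$ is a contraction for small $\epsilon$ and $T$.
Its fixed point solves \eqref{FIPM} and satisfies \eqref{class}.
Any solution in the class \eqref{class} with the same data belongs to $\cK_0$ on a short interval, and so coincides there with the fixed point.
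Repeating this at later times gives uniqueness.

\subsection{Continuous dependence}
Let the data of solutions $\Theta_n$ converge to those of $\Theta$ in $H^{s+1}\times H^s$.
After enlarging $R$, the same $f_*$ and $T$ serve for all large $n$.
The preceding estimates give
\[
 d_{s-1}(\Theta_n,\Theta)\le C_M\|\Theta_n(0)-\Theta(0)\|_{H^s\times H^{s-1}} .
\]
In particular $\cV_n\to\cV$ in $L^2_TH^{s-1}$.

Let $S_n$ and $S$ be the solution operators $H^{s-1}\times L_T^1H^{s-1}\to C_TH^{s-1}$ of the transport equations with fields $\cV_n$ and $\cV$.
They are uniformly bounded.
On the dense subspace $H^s\times L^1_TH^s$ they converge, because the difference of the two solutions has source $(\cV-\cV_n)\cdot\nabla S(\cdot)\to0$ in $L_T^1H^{s-1}$.
Hence $S_n\to S$ strongly.

Now $\partial\tg=S(\partial\tg_0,K)$ for each first derivative $\partial$, where $K=\partial\cQ-\partial\cV\cdot\nabla\tg$.
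By Lemma~\ref{lem:rem}, $\|K_n-K\|_{L^1_TH^{s-1}}\le C_M\sqrt T\,d_s$.
Therefore $\|\tg_n-\tg\|_{C_TH^s}\le C_M\sqrt T\,d_s+o(1)$.
Adding Lemma~\ref{lem:frozen} and \eqref{rem} at $r=s$, we obtain
\[
 d_s\le C_M(\epsilon+T^{1/6})\,d_s+o(1).
\]
So $d_s\to0$, and then $X_n\to X$ in $L^2_T\cX^s$.
Since the lifespan is uniform, finitely many such steps cover any compact interval of existence.
This proves Theorem~\ref{thm:local}.

\subsection{Positivity and continuation}\label{sec:cont}
By \eqref{fields}, $(\partial_t+\cV\cdot\nabla)\varrho_f=\tu_{d+1}$.
Hence the total density $\gamma(\varrho_f)+\tg$ is constant along the flow of $\cV$, and this flow preserves each component of $\partial\cS$.
Bounds on $\rho$, and constant boundary values of $\rho$, therefore persist.
By the uniformity of the lifespan, a solution continues as long as $\|f\|_{H^{s+1}}$, $\|\tg\|_{H^s}$ and $\|1/J_f\|_{L^\infty}$ stay bounded.

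\section{The limit of vanishing surface tension}\label{sec:limit}

Here $s>D/2+2$, $T\le1$, and constants have the dependence stated in Theorem~\ref{thm:limit}.
We write $F_j=\|f\|_{H^{s+j}}$.

\subsection{The linearized problem}
Let $v_0$ solve \eqref{pressure} for $(f_0,\Gamma(f_0),0)$. Put
\[
 A_0=A_{f_0},\qquad\sa_0=\sa(\nabla f_0),\qquad B=\partial_zv_0/J_{f_0},\qquad Y=\nabla_xv_0-B\nabla_x\varrho_{f_0}.
\]
By Lemma~\ref{lem:ell}, $B$ and $Y$ are bounded in $H^s(\cS)\subset W^{2,\infty}$.
The matrix $\sa_0$ is also bounded in $W^{2,\infty}$.
We have $A_0\nabla v_0=(J_{f_0}Y,\,B-\nabla_x\varrho_{f_0}\cdot Y)$.
Differentiating this expression with respect to $\nabla\varrho_{f_0}$, with $\nabla v_0$ fixed, gives
\begin{equation}\label{shape}
 \mathsf C_0\mathbf p:=\bigl(A'(\nabla\varrho_{f_0})\mathbf p\bigr)\nabla v_0=-BA_0\mathbf p+(p_zY,\,-p_x\cdot Y).
\end{equation}
Let $\mathfrak a=\gamma(f_0)-B|_{z=0}$.
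Then $Y|_{z=0}=\mathfrak a\nabla f_0$, so $\mathfrak a=\mathcal T(f_0)/(1+|\nabla f_0|^2)\ge c_0$.
For $0\le\sigma\le1$, define
\[
 \mathsf M=\mathfrak a-\sigma\diver(\sa_0\nabla),\qquad E(w)=\langle\mathsf Mw,w\rangle,\qquad\mathsf d(w)=\|w\|_{H^{1/2}}+\sigma\|w\|_{H^{5/2}} .
\]
Note that $E(w)\asymp\|w\|_{L^2}^2+\sigma\|\nabla w\|_{L^2}^2$.

\begin{lemma}\label{lem:good}
Let $\mathsf d(w)$, $\|w_t\|_{H^{-1/2}}$, $\|\nabla\phi\|_{L^2}$, $\|\mathbf r\|_{L^2}$ and $\|k\|_{H^{1/2}}$ belong to $L^2(0,T)$. Suppose
\[
 \mathbf J=-A_0\nabla\phi-\mathsf C_0\nabla\Ex w+\mathbf r,\qquad\phi|_{z=0}=\gamma(f_0)w-\sigma\diver(\sa_0\nabla w)+k,
\]
and suppose Green's formula in \eqref{green} holds with $(\mathbf J,w_t)$ in place of $(\bj,\cF)$.
Then, uniformly in $\sigma\in[0,1]$,
\[
 \ddt E(w)+c_0\bigl(\mathsf d(w)^2+\|\nabla\phi\|_{L^2}^2\bigr)\le C\bigl(E(w)+\|\mathbf r\|_{L^2}^2+\|k\|_{H^{1/2}}^2\bigr).
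\]
\end{lemma}

\begin{proof}
Put $\psi=\Ex w$ and $\chi=\phi-B\psi-\Ex k$, so that $\chi|_{z=0}=\mathsf Mw$. By \eqref{shape},
\[
 \mathbf J=-A_0\nabla\chi-\bigl(\partial_z(\psi Y),-\diver_x(\psi Y)\bigr)+\mathbf r',\qquad
 \|\mathbf r'\|_{L^2}\le C\bigl(\|\mathbf r\|_{L^2}+\|k\|_{H^{1/2}}+\|w\|_{L^2}\bigr).
\]
The middle field is divergence free and has no flux through the bottom.
Green's formula therefore gives
\[
 \frac12\ddt E(w)+\int_\cS A_0\nabla\chi\cdot\nabla\chi=\bigl\langle\diver_x(wY|_{z=0}),\mathsf Mw\bigr\rangle+\int_\cS\mathbf r'\cdot\nabla\chi .
\]
The first term on the right is at most $CE(w)$.
Indeed, after integration by parts its leading parts are integrals of $\mathfrak a\,Y\cdot\nabla(w^2)$ and $\sigma\,\sa_0^{ij}\,Y\cdot\nabla(\partial_iw\,\partial_jw)$, and we integrate by parts once more.

Testing $\mathsf Mw$ against $w$ and against $-\Delta w$ shows that $\mathsf M^{-1}$ is bounded on $L^2$ and on $H^1$, uniformly in $\sigma$.
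By interpolation it is bounded on $H^{1/2}$.
Elliptic regularity for $1-\diver(\sa_0\nabla)$ then gives $\sigma\|w\|_{H^{5/2}}\le C\|\mathsf Mw\|_{H^{1/2}}$.
By \eqref{green},
\[
 \mathsf d(w)\le C\|\mathsf Mw\|_{H^{1/2}}\le C\bigl(\|\nabla\chi\|_{L^2}+E(w)^{1/2}\bigr).
\]
Finally, $\|\nabla\phi\|_{L^2}\le C(\|\nabla\chi\|_{L^2}+\mathsf d(w)+\|k\|_{H^{1/2}})$.
\end{proof}

\subsection{Derivatives and differences}
Consider solutions satisfying
\begin{equation}\label{boot}
 \|f-f_0\|_{H^{s-1/2}}+\|\tg\|_{H^s}+\sigma F_{1/2}\le\epsilon ,
\end{equation}
where the small number $\epsilon$ is fixed below.
Lemma~\ref{lem:fields} with $p=s-1$ gives
\begin{equation}\label{vclose}
 \|\nabla v-\nabla v_0\|_{H^{s-2}}\le C\epsilon,\qquad\|\nabla v\|_{H^{s-1}}\le C\nu,\qquad\nu:=1+\sigma F_{3/2}.
\end{equation}
We treat two cases together.
\begin{enumerate}
\item[(i)] A dot denotes $\partial_{x_i}$ applied to one solution with $\sigma>0$, and the indices $1,2$ both refer to that solution.
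\item[(ii)] A dot denotes the difference of two solutions with surface tensions $\sigma_1$ and $\sigma_2$.
\end{enumerate}
In both cases $\dot\varrho=\Ex\dot f+\dot\varrho_\flat$, with $\dot\varrho_\flat=0$ in case (ii).
Writing $\dot g$ for the variation of $\tg$, we have
\[
 \dot\bj=-A_{f_1}\nabla\dot v-\mathsf C\nabla\dot\varrho-\dot ge_z,\qquad\dot v|_{z=0}=\bar\gamma\dot f+\kappa .
\]
Here $\mathsf C\mathbf p=(\bar A'\mathbf p)\nabla v_2$, and $\bar A'$ is the average of $A'(\nabla\varrho_f)$ over the segment from $f_2$ to $f_1$.
The capillary term is $\kappa=-\sigma\diver(\sa(\nabla f)\nabla\dot f)$ in case (i), and $\kappa=\sigma_1H(f_1)-\sigma_2H(f_2)$ in case (ii).
Let $\nu$ refer to the second solution.
By \eqref{boot} and \eqref{vclose},
\[
 \|A_{f_1}-A_0\|_{L^\infty}+\|\mathsf C-\mathsf C_0\|_{L^\infty}\le C\epsilon,\qquad\|\nabla A_{f_1}\|_{H^{s-2}}\le C,\qquad\|\mathsf C\|_{H^{s-1}}\le C\nu .
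\]
We shall apply Lemma~\ref{lem:good} to $(w,\phi,\mathbf J)=\Lambda^{s-1}(\dot f,\dot v,\dot\bj)$.
The commutator estimate \eqref{comm}, with $p=s-2$ on $\cS$ and $p=s-3/2$ on $\cO$, gives
\begin{gather}
\begin{aligned}
 \|\mathbf r\|_{L^2}\le{}&C\epsilon\bigl(\|\nabla\phi\|_{L^2}+\|w\|_{H^{1/2}}\bigr)\\
 &+C\bigl(\|\nabla\dot v\|_{H^{s-2}}+\|\dot g\|_{H^{s-1}}+\nu\|\dot f\|_{H^{s-3/2}}+\nu\|\nabla\dot\varrho_\flat\|_{H^{s-1}}\bigr),
\end{aligned}\label{errbulk}\\
 \|\Lambda^{s-1}(\bar\gamma\dot f)-\gamma(f_0)w\|_{H^{1/2}}\le C\epsilon\|w\|_{H^{1/2}}+C\|\dot f\|_{H^{s-3/2}} .\label{errtop}
\end{gather}
In case (i), $\sa(\nabla f)-\sa_0$ is $O(\epsilon)$ in $H^{s-3/2}$, and hence as a multiplier of $H^{3/2}$.
So \eqref{comm} with $\theta=3/2$ and $p=s-5/2$ gives
\begin{equation}\label{errcap}
 \|\Lambda^{s-1}\kappa+\sigma\diver(\sa_0\nabla w)\|_{H^{1/2}}\le C\sigma\bigl(\epsilon\|w\|_{H^{5/2}}+F_{3/2}\bigr).
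\end{equation}
We fix $\epsilon$ so small that the terms carrying a factor $\epsilon$ are absorbed by the left side in Lemma~\ref{lem:good}.

\subsection{Uniform bounds}
Let $0<\sigma\le\sigma_0$, with $\sigma_0$ small, and let $w_i=\Lambda^{s-1}\partial_if$.
In case (i), the remaining terms in \eqref{errbulk}--\eqref{errcap} are at most $C\nu$. Thus
\[
 \ddt\sum_iE(w_i)+c_0\sum_i\mathsf d(w_i)^2\le C\sum_iE(w_i)+C\nu^2 .
\]
We have $F_{1/2}+\sigma F_{5/2}\le C(1+\sum_i\mathsf d(w_i))$ and $\sigma F_{3/2}^2\le F_{1/2}\cdot\sigma F_{5/2}$.
Hence $\nu^2\le C+C\sigma_0\sum_i\mathsf d(w_i)^2$, and the last term is absorbed.
As long as \eqref{boot} holds, it follows that
\begin{equation}\label{unif}
 \sup_{t\le T}\bigl(F_0^2+\sigma F_1^2\bigr)+\int_0^T\bigl(F_{1/2}^2+\sigma F_{3/2}^2+\sigma^2F_{5/2}^2\bigr)\dd t\le C .
\end{equation}
By \eqref{Xtame}, $\|X\|_{\cX^s}\le C\bigl(\sigma F_{5/2}+(1+F_{1/2})\nu\bigr)$.
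Since $\sigma F_{1/2}F_{3/2}\le C\sqrt\sigma F_{3/2}$, we get $\|X\|_{L_T^2\cX^s}\le C$.
The equation $f_t=\cF$ and \eqref{transport} now give
\[
 \|f-f_0\|_{H^{s-1/2}}\le C\sqrt T,\qquad\|\tg\|_{H^s}\le C(\varepsilon+\sqrt T),\qquad\sigma F_{1/2}\le C\sqrt{\sigma_0}.
\]
For small $T$, $\varepsilon$ and $\sigma_0$, this improves \eqref{boot} to $\epsilon/2$.
By \eqref{unif} and Section~\ref{sec:cont}, the solution exists on $[0,T]$.

For $\sigma\in[\sigma_0,1]$, Theorem~\ref{thm:local} gives the same bounds on a common interval.
In both ranges, \eqref{X} yields
\[
 \|\mathcal T(f)-\mathcal T(f_0)\|_{L^\infty}+\|f-f_0\|_{L^\infty}\le C\|f-f_0\|_{H^{s-1/2}}\le C\sqrt T .
\]
So the lower bounds for $\mathcal T(f)$ and $f-b$ hold after decreasing $T$.

\subsection{Convergence}
Consider case (ii), with equal data and $\sigma_1,\sigma_2\le\sigma_0$.
By \eqref{unif}, $\|\nu\|_{L^2(0,T)}\le C$ and $\|\kappa\|_{L^2_TH^{s-1/2}}\le C\sqrt{\sigma_1+\sigma_2}$.
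By \eqref{X},
\begin{align*}
 \|\nabla\dot v\|_{H^{s-2}}&\le C\bigl(\|\dot f\|_{H^{s-3/2}}+\|\kappa\|_{H^{s-1/2}}+\|\dot g\|_{H^{s-1}}\bigr),\\
 \|\dot X\|_{\cX^{s-1}}&\le C\bigl(\nu\|\dot f\|_{H^{s-1/2}}+\|\kappa\|_{H^{s-1/2}}+\|\dot g\|_{H^{s-1}}\bigr).
\end{align*}
Apply Lemma~\ref{lem:good} with $\sigma=0$, putting $\Lambda^{s-1}\kappa$ into $k$. We obtain
\[
 \ddt E(w)+c_0\|\dot f\|_{H^{s-1/2}}^2\le C\bigl(\nu^2E(w)+\|\dot g\|_{H^{s-1}}^2+\|\kappa\|_{H^{s-1/2}}^2\bigr).
\]
Let $\alpha_1=\|\dot f\|_{C_TH^{s-1}\cap L^2_TH^{s-1/2}}$ and $\alpha_2=\|\dot g\|_{C_TH^{s-1}}$.
Gronwall's inequality, and \eqref{transport} with source $\dot\cQ-\dot\cV\cdot\nabla\tg_2$, give
\[
 \alpha_1\le C\bigl(\sqrt T\alpha_2+\sqrt{\sigma_1+\sigma_2}\bigr),\qquad\alpha_2\le C\bigl(\alpha_1+T\alpha_2+\sqrt{\sigma_1+\sigma_2}\bigr).
\]
For small $T$, we conclude that $\alpha_1+\alpha_2\le C\sqrt{\sigma_1+\sigma_2}$.

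Thus $(f^\sigma,\tg^\sigma)$ converges as $\sigma\to0$, at the stated rate, and $X^\sigma$ converges in $L^1_T\cX^{s-1}$.
For $\sigma\ge\sigma_0$ the rate follows from the uniform bounds.
The limit solves \eqref{FIPM} with $\sigma=0$ and inherits those bounds.
Since $f^0\in L^2_TH^{s+1/2}$ and $f^0_t\in L^2_TH^{s-1/2}$, we have $f^0\in C_TH^s$.
By Appendix~\ref{app:transport}, $\tg^0\in C_TH^s$.

Any other solution in this class, with the same data, equals $(f^0,\tg^0)$ as long as it satisfies \eqref{boot}.
This follows from the difference estimate with $\kappa=0$.
Since $(f^0,\tg^0)$ satisfies \eqref{boot} with $\epsilon/2$, the two agree on $[0,T]$.
This proves Theorem~\ref{thm:limit}.

\section{Density coordinates and the linear velocity estimate}\label{sec:lin}

In this section and the next we work in the setting of Theorem~\ref{thm:global}.
\emph{From now on $\nabla$, $\diver$ and $\Delta$ act in $x$ only}, and $\partial$ is the full gradient.
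Put
\[
 n=m-2>d/2+1,\qquad a(z)=-\gamma'(z),\qquad\beta=c-\sigma\Delta,\qquad r=|\xi| .
\]
We modify $\gamma$ away from $[-1,0]$ so that $\gamma'$ is a negative constant near infinity and negative everywhere.
Small solutions do not see this change.

\subsection{The equations in density coordinates}\label{sec:coord}
Take a solution in the class \eqref{class}, with $s=m$ and small compatible data.
Let $\zeta=\gamma^{-1}(\gamma(\varrho_f)+\tg)$ and $\Psi=(x,\zeta)$.
Then $\zeta-z\in C_TH^m$ and $\|\zeta(0)-z\|_{H^m}\le C\varepsilon$.
By Section~\ref{sec:cont}, $\zeta=z$ on $\partial\cS$.
We call the coordinates \emph{regular} on $[0,T]$ if $\|\zeta-z\|_{W^{1,\infty}}\le\delta_1$ there, with $\delta_1$ as in Appendix~\ref{app:diffeo}.
In that case
\[
 \eta=(\varrho_f-\zeta)\circ\Psi^{-1}\in C_TH^m,\qquad U=\tu\circ\Psi^{-1}\in L^2_TH^m,\qquad\|\eta_0\|_{H^m}\le C\varepsilon .
\]

Write $U=(V,W)$, $J=1+\eta_z$ and $D_t=\partial_t+V\cdot\nabla$.
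Transport of $\rho$ and incompressibility give
\begin{equation}\label{kin}
 D_t\eta=W,\qquad W_z=-J\diver V+\nabla\eta\cdot V_z,\qquad D_tJ=-J\diver V .
\end{equation}
In particular $\eta_t\in L^2_TH^{m-1}$.
Let $\Pi=p(t,x,z+\eta)+\Gamma(z)+\gamma(z)\eta$.
Darcy's law reads $\nabla\Pi=-V-W\nabla\eta$ and $\Pi_z=-JW-a\eta$. Hence
\begin{equation}\label{curl}
 V_z=J\nabla W-W_z\nabla\eta+a\nabla\eta,\qquad V+W\nabla\eta\ \text{ is a horizontal gradient}.
\end{equation}
On the bottom, $\eta=W=0$. On the top, $\Pi=cf+\sigma H(f)$, so
\begin{equation}\label{top}
 V|_{z=0}=-\beta\nabla f-\vartheta,\qquad\vartheta=W|_{z=0}\nabla f+\sigma\nabla\bigl(H(f)+\Delta f\bigr).
\end{equation}

\subsection{Norms}
Write $|h|_q=\|h\|_{H^q(\R^d)}$ and $\|h\|_k=\|\Lambda^nh\|_{H^k(\cS)}$ for $k=0,1,2$.
Then $\|h\|_{X_m}\le C\|h\|_2\le C\|h\|_{H^m}$.
The trace theorem and the algebra property of $H^n(\R^d)$ give
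\begin{equation}\label{alg}
 \sup_z|h(\cdot,z)|_{n+k-1/2}\le C\|h\|_k\quad(k=1,2),\qquad\|hh'\|_k\le C\|h\|_1\|h'\|_k\quad(k=0,1).
\end{equation}
Fix an extension operator $E_z$ from $I$ to $\R$ that is bounded on $L^2$ and $H^1$.
For functions on $I$, put $\|\phi\|_\cA=\|\widehat{E_z\phi}\|_{L^1(\R)}$.
Splitting the frequency integral at $\|\phi\|_{H^1}/\|\phi\|_{L^2}$ gives
\begin{equation}\label{CB}
 \|\phi\|_{L^\infty}\le C\|\phi\|_\cA\le C\|\phi\|_{L^2}^{1/2}\|\phi\|_{H^1}^{1/2}.
\end{equation}
For a function $\varphi(\xi)\ge0$ and a space $\mathsf Y$ of functions of $z$, define
\[
 [\varphi]=\int_{r\le1}\varphi\dd\xi+\Bigl(\int_{r>1}r^{2n}\varphi^2\dd\xi\Bigr)^{1/2},\qquad[h]_{\mathsf Y}=\bigl[\|\widehat h(\xi,\cdot)\|_{\mathsf Y}\bigr].
\]
By the Cauchy--Schwarz inequality and $n>d/2+1$,
\begin{equation}\label{hyb}
 \mathcal W_d(h)\le C[h]_\cA\le C\|h\|_1,\qquad[h]_{L^2}\le C\|h\|_0 .
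\end{equation}
Now fix $z$ and split $h(\cdot,z)$ at $r=1$.
The low part is in $W^{n,\infty}$ and the high part is in $H^n$.
So $h(\cdot,z)$ multiplies $H^{n-1}$ and $H^n$ with norm at most $C[|\widehat h(\cdot,z)|]$.
Integrating in $z$, and using Minkowski's inequality, we get
\begin{equation}\label{mixed}
 \|hh'\|_0\le C[h]_\cA\|h'\|_0,\qquad\|hh'\|_0\le C[h]_{L^2}\|h'\|_1 .
\end{equation}

\subsection{The forced linear problem}
For $\xi\ne0$, let $D_\xi\phi=(i\xi r^{-2}\phi',\phi)$.
We use the same symbol for the corresponding operator on functions of $(x,z)$.

\begin{proposition}\label{prop:lin}
Let $\eta\in H^1(0,T;H^2(\cS))$ vanish at $z=-1$ and satisfy
\begin{equation}\label{forced}
 (\Delta+\partial_z^2)\eta_t+a\Delta\eta=\diver G,\qquad(\eta_{zt}-\beta\Delta\eta)|_{z=0}=\diver G_0 .
\end{equation}
Then, with $C$ independent of $T$,
\[
 \bigl\|[D_\xi\eta_t]_\cA\bigr\|_{L^1(0,T)}+\bigl\|[\eta_z]_{L^2}\bigr\|_{L^2(0,T)}
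 \le C\Bigl(\|\eta_0\|_2+\mathcal B_{\rm low}(\eta_0)+\int_0^T\bigl(\|G\|_0+|G_0|_{n+1/2}\bigr)\dd t\Bigr).
\]
\end{proposition}

\begin{proof}
\emph{1. The generator.}
Fix $\xi\ne0$, so that $\beta=c+\sigma r^2$, and let $\|\cdot\|$ be the norm of $L^2(I)$.
Let $\mathsf H=L^2([-1,0];\,a\dd z+\beta\delta_0)$, where $\delta_0$ is the Dirac mass at $z=0$.
The quadratic form $\|D_\xi\phi\|^2=r^{-2}\|\phi'\|^2+\|\phi\|^2$, on $\{\phi\in H^1:\phi(-1)=0\}$, is closed and densely defined in $\mathsf H$.
Let $K$ be its self-adjoint operator.
Integration by parts shows that the domain of $K$ is $\{\phi\in H^2:\phi(-1)=0\}$, and that
\[
 K\phi=a^{-1}(\phi-r^{-2}\phi'')\ \text{ on }I,\qquad K\phi=\beta^{-1}r^{-2}\phi'(0)\ \text{ at }z=0 .
\]
The Poincar\'e and trace inequalities give $\|\phi\|_{\mathsf H}^2\le Cr^2\jr\|D_\xi\phi\|^2$.
Hence $L=K^{-1}$ satisfies $0<L\le Cr^2\jr$.
For $\phi$ in the domain of $K$, set
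\[
 Z(\phi)=r^{-1}\bigl(\|\phi''-r^2\phi\|+\jr^{1/2}|\phi'(0)|\bigr).
\]
By the formula for $K$ and by \eqref{flat},
\begin{equation}\label{Z}
 r\|K\phi\|_{\mathsf H}+\jr\|K^{1/2}\phi\|_{\mathsf H}+\|D_\xi\phi\|_{H^1}\le CZ(\phi).
\end{equation}

\emph{2. The homogeneous flow.}
Let $\phi(t)=e^{-tL}\phi_0$, $Z=Z(\phi_0)$, and $\mathbf v=D_\xi\phi_t=-D_\xi L\phi$.
Then $\|\mathbf v\|=\|L^{1/2}\phi\|_{\mathsf H}$.
The function $\chi=L\phi$ solves $\chi''=r^2(\chi-a\phi)$, so $\|\mathbf v_z\|\le Cr(\|\mathbf v\|+\|\phi\|_{\mathsf H})$.
By \eqref{CB},
\[
 \|\mathbf v\|_\cA\le C\bigl(\jr^{1/2}\|\mathbf v\|+r^{1/2}\|\mathbf v\|^{1/2}\|\phi\|_{\mathsf H}^{1/2}\bigr).
\]
We now use the spectral theorem and \eqref{Z}.
In the first two cases below, write $\phi=Le^{-tL}K\phi_0$.
In the third, write $\phi=L^{1/2}e^{-tL}K^{1/2}\phi_0$ and use $L\le Cr^3$.
Up to constants, the bounds are
\[
\begin{array}{l|ccc}
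 &\|\mathbf v\|/Z&\|\phi\|_{\mathsf H}/Z&\|\mathbf v\|_\cA/Z\\ \hline
 r\le1&r^2(1+r^2t)^{-3/2}&r(1+r^2t)^{-1}&r^2(1+r^2t)^{-5/4}\\
 r>1,\ t\ge1&r^{-1}t^{-3/2}&r^{-1}t^{-1}&t^{-5/4}\\
 r>1,\ t<1&r^{-1/2}t^{-5/6}&r^{-1}t^{-1/2}&t^{-5/6}
\end{array}
\]
For $r\le1$, the last entry has a time integral independent of $r$.
For $r>1$, it is an integrable function of $t$ alone. Moreover,
\[
 \int_0^\infty\|\phi_z\|^2\dd t\le r^2\int_0^\infty\|K^{1/2}\phi\|_{\mathsf H}^2\dd t=\frac{r^2}2\|K\phi_0\|_{\mathsf H}^2\le CZ^2 .
\]
Letting $\xi$ vary, and using the theorems of Fubini and Minkowski, we obtain
\begin{equation}\label{hom}
 \bigl\|[\,\|\mathbf v\|_\cA]\bigr\|_{L^1(0,\infty)}+\bigl\|[\,\|\phi_z\|\,]\bigr\|_{L^2(0,\infty)}\le C[Z(\phi_0)].
\end{equation}

\emph{3. The sources.}
Equation \eqref{forced} says that $\widehat\eta_t+L\widehat\eta=\psi$, where
\[
 \psi''-r^2\psi=i\xi\cdot\widehat G,\qquad\psi'(0)=i\xi\cdot\widehat G_0,\qquad\psi(-1)=0 .
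\]
Clearly
\[
 [Z(\psi)]\le C\bigl(\|G\|_0+|G_0|_{n+1/2}\bigr),\qquad[Z(\widehat\eta_0)]\le C\bigl(\mathcal B_{\rm low}(\eta_0)+\|\eta_0\|_2\bigr).
\]
Apply \eqref{hom} to each term of $\widehat\eta(t)=e^{-tL}\widehat\eta_0+\int_0^te^{-(t-\tau)L}\psi(\tau)\dd\tau$.
The time derivative contains the additional term $\psi(t)$.
For it, $\|D_\xi\psi\|_\cA\le CZ(\psi)$ by \eqref{Z}.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}

Consider a local solution with regular coordinates on $[0,T]$. Set
\[
 e=\|\eta\|_2^2+|f|_{m+1}^2,\qquad\cD=\|U\|_2^2+\|\nabla\eta\|_1^2+|\nabla f|_{m+3/2}^2,\qquad\sw=[U]_\cA,\qquad\sy=[\eta_z]_{L^2}.
\]
By Section~\ref{sec:coord} and \eqref{hyb}, $e$ is continuous, and $\cD^{1/2}$, $\sw$ and $\sy$ belong to $L^2(0,T)$.
In Sections~\ref{sec:vel} and~\ref{sec:en} we assume that $e$ is small.
The constants there do not depend on $T$.

The function $H(f)+\Delta f$ is the divergence of a smooth function of $\nabla f$ that vanishes to third order at the origin.
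So the tame product rule and \eqref{alg} give
\begin{equation}\label{theta}
 |\vartheta|_{m-1/2}\le C|\nabla f|_{m-1/2}\,\cD^{1/2}\le C\min\{e^{1/2}\cD^{1/2},\,\cD\}.
\end{equation}

\subsection{The velocity integral}\label{sec:vel}
\begin{proposition}\label{prop:vel}
We have
\[
 \|\sw\|_{L^1(0,T)}+\|\sy\|_{L^2(0,T)}\le C\varepsilon+C\int_0^T\mathsf s\dd t,\qquad\text{where }\ \mathsf s=e^{1/2}\sw+\sy^2+\cD .
\]
\end{proposition}

\begin{proof}
By \eqref{kin}, $\eta_t=W-V\cdot\nabla\eta$ and $\eta_{zt}=-\diver(JV)$.
Together with \eqref{curl} and \eqref{top}, this gives \eqref{forced} with
\[
 G=-\partial_z(\eta_zV)-\nabla(V\cdot\nabla\eta)-\eta_z\nabla W+W_z\nabla\eta,\qquad G_0=\vartheta-(\eta_zV)|_{z=0}.
\]
By \eqref{alg} and \eqref{mixed},
\begin{gather*}
 \|U\otimes\nabla\eta\|_1+\|W_z\nabla\eta\|_0\le C\cD,\qquad\|\eta_z\,\partial U\|_0\le C\sy\,\cD^{1/2},\\
 \|\eta_zV\|_0+\|\partial\eta_z\otimes V\|_0\le Ce^{1/2}\sw .
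\end{gather*}
With \eqref{theta}, we get $\|\eta_zV\|_1+\|G\|_0+|G_0|_{n+1/2}\le C\mathsf s$.

Let $\mathbb Q=\nabla\Delta^{-1}\diver$.
Then $D_\xi\eta_t=(\mathbb Q(JV),\eta_t)$, and $\mathbb Q$ fixes $V+W\nabla\eta$ by \eqref{curl}. Thus
\[
 U-D_\xi\eta_t=\bigl(\mathbb Q(W\nabla\eta-\eta_zV)-W\nabla\eta,\ V\cdot\nabla\eta\bigr).
\]
By \eqref{hyb}, $\sw\le[D_\xi\eta_t]_\cA+C\mathsf s$.
Now apply Proposition~\ref{prop:lin}.
\end{proof}

\subsection{The energy inequality}\label{sec:en}
\begin{proposition}\label{prop:en}
There is a functional $\mathcal E\asymp e$ such that $\mathcal E'+c_0\cD\le C\sw e$.
\end{proposition}

The proof uses two lemmas.
The first reduces all the dissipation to $\|\nabla\eta\|_1^2$, and the second controls that term.

\begin{lemma}\label{lem:surface}
We have $\ddt|\nabla f|_m^2+c_0\cD\le C\|\nabla\eta\|_1^2$.
\end{lemma}

\begin{proof}
Let $O_k$ denote any term whose norm $\|\cdot\|_k$ is at most $Ce^{1/2}\cD^{1/2}$.
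By \eqref{kin}, \eqref{curl} and \eqref{alg},
\begin{equation}\label{divcurl}
 W_z+\diver V=O_1,\qquad V_z-\nabla W-a\nabla\eta=O_1,\qquad\partial_{x_i}V_j-\partial_{x_j}V_i=O_1 .
\end{equation}
Using \eqref{top}, it follows that
\[
 (\Delta+\partial_z^2)W=-a\Delta\eta+O_0,\qquad W|_{z=-1}=0,\qquad W_z|_{z=0}=\beta\Delta f+\diver\vartheta+O_1|_{z=0}.
\]
Let $W^h$ be the harmonic function with $W^h|_{z=-1}=0$ and $W^h_z|_{z=0}=\beta\Delta f$.
Its top value is $-|D_x|\tanh|D_x|\,\beta f$.
By \eqref{flat} and \eqref{theta},
\[
 \|W^h\|_2\le C|\nabla f|_{m+3/2},\qquad\|W-W^h\|_2\le C\bigl(\|\nabla\eta\|_1+e^{1/2}\cD^{1/2}\bigr).
\]
The relations \eqref{divcurl} now bound $\|\partial V\|_1$.
Then \eqref{top} and integration in $z$ bound $\|V\|_0$.
After absorbing $Ce\cD$, we find
\[
 \cD\le C\bigl(\|\nabla\eta\|_1^2+|\nabla f|_{m+3/2}^2\bigr)\le C\bigl(\|\nabla\eta\|_1^2+|\Delta f|_{m+1/2}^2\bigr).
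\]
The kinematic condition is
\[
 f_t+|D_x|\tanh|D_x|\,\beta f=(W-W^h-V\cdot\nabla\eta)|_{z=0}.
\]
Its right side is bounded in $H^{m-1/2}$ by $C(\|\nabla\eta\|_1+e^{1/2}\cD^{1/2})$.
Test the equation against $-\Lambda^{2m}\Delta f$ and use $r\tanh r\,(c+\sigma r^2)\asymp r^2\jr$. This gives
\[
 \ddt|\nabla f|_m^2+c_0|\Delta f|_{m+1/2}^2\le C\bigl(\|\nabla\eta\|_1^2+e\cD\bigr).
\]
The lemma follows because $e$ is small.
\end{proof}

Put $\ell=\log J$, $\bar\ell=\ell|_{z=0}$ and $\omega=\ell_z+J\Delta\eta$.
Let $(\cdot,\cdot)_0$ and $\langle\cdot,\cdot\rangle_n$ be the inner products of $\|\cdot\|_0$ and $|\cdot|_n$. Define
\[
 Q=\tfrac12(a^{-1}\omega,\omega)_0+\tfrac12\langle\beta^{-1}\bar\ell,\bar\ell\rangle_n .
\]

\begin{lemma}\label{lem:omega}
We have $Q+|\nabla f|_m^2\asymp e$, and $Q'+c_0\|\nabla\eta\|_1^2\le Ce^{1/2}\cD+C\sw e$.
\end{lemma}

\begin{proof}
Since $\|\cdot\|_1$ is an algebra norm, $\|J^{-1}-1\|_1+\|\ell\|_1\le Ce^{1/2}$, and
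\[
 \|\omega-(\Delta+\partial_z^2)\eta\|_0+\|\ell-\eta_z\|_1\le Ce .
\]
Apply \eqref{flat} to $\widehat\eta$, using the Neumann datum for $r\le1$ and the Dirichlet datum for $r>1$.
This gives $e^{1/2}\le C(Q^{1/2}+|\nabla f|_m+e)$.
The reverse bound is clear, so the first assertion holds.

By \eqref{kin}, $D_t\ell=-\diver V$. Therefore
\begin{align*}
 D_t\ell_z&=-\diver V_z-V_z\cdot\nabla\ell,\\
 D_t(J\Delta\eta)&=J\Delta W-J\bigl(\Delta V\cdot\nabla\eta+2\nabla V:\nabla^2\eta+\diver V\,\Delta\eta\bigr).
\end{align*}
Insert $V_z$ from \eqref{curl} into $\diver V_z$ and add the two equations.
The terms $J\Delta W$ cancel, and we obtain
\begin{gather*}
 D_t\omega+a\Delta\eta=\mathsf R,\\
 \mathsf R=\diver(W_z\nabla\eta)-\nabla\eta_z\cdot\nabla W-V_z\cdot\nabla\ell-J\bigl(\Delta V\cdot\nabla\eta+2\nabla V:\nabla^2\eta+\diver V\,\Delta\eta\bigr).
\end{gather*}
Up to a factor $J^{\pm1}$, each term of $\mathsf R$ has the form $\partial^2U\,\nabla\eta$ or $\partial U\,\partial\nabla\eta$.
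By \eqref{alg},
\[
 \|\mathsf R\|_0\le C\|U\|_2\|\nabla\eta\|_1\le C\cD .
\]
At each $z$, split $V$ at $r=1$ and apply \eqref{comm} with $p=n-1$ to the high part.
This gives the usual transport bound $|\langle V\cdot\nabla\omega,\omega\rangle_n|\le C\sw|\omega|_n^2$.
Horizontal mollification justifies the energy computation, since $\|D_t\omega\|_0\in L^1(0,T)$. Hence
\[
 \tfrac12\ddt(a^{-1}\omega,\omega)_0\le-(\Delta\eta,\omega)_0+Ce^{1/2}\cD+C\sw e .
\]
Integrate by parts in $z$ and in $x$, using $\eta|_{z=-1}=0$:
\begin{align*}
 (\Delta\eta,\omega)_0&=(\Delta\eta,J\Delta\eta)_0+(\nabla\eta_z,J^{-1}\nabla\eta_z)_0+\langle\Delta f,\bar\ell\rangle_n\\
 &\ge c_0\|\nabla\eta\|_1^2+\langle\Delta f,\bar\ell\rangle_n .
\end{align*}
The last step uses the smallness of $e$ and Poincar\'e's inequality in $z$.

On the top, \eqref{top} gives $\bar\ell_t=\beta\Delta f+\diver\vartheta-V\cdot\nabla\bar\ell$.
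Here $|\diver\vartheta|_n\le C\cD$ and $|V\cdot\nabla\bar\ell|_{n-1}\le C\sw e^{1/2}$.
Since $\beta^{-1}$ gains two derivatives,
\[
 \tfrac12\ddt\langle\beta^{-1}\bar\ell,\bar\ell\rangle_n\le\langle\Delta f,\bar\ell\rangle_n+Ce^{1/2}\cD+C\sw e .
\]
When the two estimates are added, the terms $\langle\Delta f,\bar\ell\rangle_n$ cancel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:en}]
Take $\mathcal E=Q+\mu|\nabla f|_m^2$ with a small fixed $\mu>0$.
Add Lemma~\ref{lem:omega} to $\mu$ times Lemma~\ref{lem:surface}, and absorb $Ce^{1/2}\cD$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
Let $[0,T_*)$ be the maximal interval of existence given by Theorem~\ref{thm:local}.
For $T<T_*$ such that the coordinates are regular on $[0,T]$, put
\[
 N(T)=\sup_{t\le T}e^{1/2}+\|\cD^{1/2}\|_{L^2(0,T)}+\|\sw\|_{L^1(0,T)}+\|\sy\|_{L^2(0,T)} .
\]
This function is continuous, and $N(0)\le C\varepsilon$.
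While $N$ is small, Propositions~\ref{prop:vel} and~\ref{prop:en} give
\[
 N\le C\bigl(\varepsilon+N^{3/2}\bigr).
\]
By continuity, $N\le C\varepsilon$ if $\varepsilon_*$ is small.
The identity $\zeta+\eta\circ\Psi=\varrho_f$ then gives $\|\zeta-z\|_{W^{1,\infty}}\le C\varepsilon<\delta_1$.
So the coordinates stay regular, and $N\le C\varepsilon$ on all of $[0,T_*)$.
In particular, $J$ and $J_f$ remain close to $1$.

It remains to bound $\|\tg\|_{H^m}$.
Since $\tg=\gamma(\zeta)-\gamma(\varrho_f)$, we have $\|\partial\tg\|_{L^\infty}\le C$.
Since $\tu=U\circ\Psi$ and $|f_t|_{m-1/2}\le C\cD^{1/2}$, the formulas \eqref{fields} give $\|\cV\|_{W^{1,\infty}}\le C\cD^{1/2}$.
By \eqref{X},
\[
 \|\cV\|_{H^m}+\|\cQ\|_{H^m}\le C\bigl(1+\cD^{1/2}+\|\tg\|_{H^m}\bigr).
\]
Differentiate the transport equation up to $m$ times.
Tangency of $\cV$ and the Gagliardo--Nirenberg inequalities yield
\begin{align*}
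 \ddt\|\tg\|_{H^m}&\le C\bigl(\|\partial\cV\|_{L^\infty}\|\tg\|_{H^m}+\|\partial\tg\|_{L^\infty}\|\cV\|_{H^m}+\|\cQ\|_{H^m}\bigr)\\
 &\le C(1+\cD^{1/2})(1+\|\tg\|_{H^m}).
\end{align*}
Thus $\|\tg\|_{H^m}$ is bounded on bounded intervals, and $T_*=\infty$ by Section~\ref{sec:cont}.

The bound $N\le C\varepsilon$ and \eqref{hyb} give \eqref{global}, with $\|\cdot\|_2$ in place of $\|\cdot\|_{X_m}$.
The depth is at least $1/2$, and $c\le\rho\le\gamma(-1)$.
At the point $(x,z+\eta)$ we have $\rho_y=-a/J<0$.
Uniqueness, regularity and continuous dependence on finite intervals follow from Theorem~\ref{thm:local}.\qed

\appendix
\section{Standard estimates}\label{app}

\subsection{Products, compositions and commutators}\label{app:prod}
Work on $\cO$ or, by extension in $z$, on $\cS$.
Let $p$ exceed half the dimension.
Then $H^p$ multiplies $H^r$ for $0\le r\le p$.
For $r\ge0$ and smooth $F$,
\[
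 \|uw\|_{H^r}\le C\bigl(\|u\|_{L^\infty}\|w\|_{H^r}+\|w\|_{L^\infty}\|u\|_{H^r}\bigr),\qquad
 \|F(u)-F(0)\|_{H^r}\le C(\|u\|_{L^\infty})\|u\|_{H^r};
\]
see \cite[Chapter~2]{BCD}.
The same composition bound holds for $F(\ell_0z+u)-F(\ell_0z)$ if $F'$ is bounded together with its derivatives through order $\lceil r\rceil$.
Differences are handled by the mean value formula.

For $r\ge1$ and $\theta\ge0$ (on $\cS$ we need only $\theta=0$),
\begin{equation}\label{comm}
 \|[\Lambda^r,u]w\|_{H^\theta}\le C\bigl(\|\nabla u\|_{H^p}\|w\|_{H^{r+\theta-1}}+\|\nabla u\|_{H^{r+\theta-1}}\|w\|_{H^p}\bigr).
\end{equation}
This follows from Young's convolution inequality and
\[
 \langle\xi\rangle^\theta\,|\langle\xi\rangle^r-\langle\xi'\rangle^r|\le C|\xi-\xi'|\bigl(\langle\xi-\xi'\rangle^{r+\theta-1}+\langle\xi'\rangle^{r+\theta-1}\bigr).
\]
If $\nabla u\in H^\infty$, Peetre's inequality shows in the same way that $[\Lambda^r,u]$ has order $r-1$ on every Sobolev space.

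\subsection{Transport}\label{app:transport}
Let $s>D/2+1$ and $0\le r\le s$, and let $\cV\in L^2_TH^s(\cS)$ be tangent to $\partial\cS$.
The equation $k_t+\cV\cdot\nabla k=K$, with $k(0)\in H^r$ and $K\in L^1_TH^r$, has a solution in $C_TH^r$.
It is unique in $L^\infty_TL^2$, and
\begin{equation}\label{transport}
 \|k\|_{C_TH^r}\le C\exp\bigl(C\|\cV\|_{L^1_TH^s}\bigr)\bigl(\|k(0)\|_{H^r}+\|K\|_{L^1_TH^r}\bigr).
\end{equation}
Without boundary, this is \cite[Theorems~3.14 and~3.19]{BCD} for $r=0$ and $r=s$, and follows by interpolation in between.
On $\cS$, extend the field and the data, and note that the flow preserves $\cS$.

\subsection{Lions' theorem}\label{app:lions}
Let $\mathsf V\subset\mathsf H$ be a dense continuous inclusion of separable Hilbert spaces.
Let $P:\mathsf V\to\mathsf V'$ be bounded, with $(Pw,w)\ge c_0\|w\|_{\mathsf V}^2-C\|w\|_{\mathsf H}^2$.
For $w_0\in\mathsf H$ and $F\in L^2_T\mathsf V'$, the problem $w_t+Pw=F$, $w(0)=w_0$ has a unique solution in $L^2_T\mathsf V\cap H^1_T\mathsf V'$.
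Every element of this space lies in $C_T\mathsf H$ and satisfies $\ddt\|w\|_{\mathsf H}^2=2(w_t,w)$.
See \cite[Chapters~1 and~3]{LM}.

\subsection{The flat strip}
If $\phi\in H^2(-1,0)$, $\phi(-1)=0$ and $r\ge0$, then, in $L^2$ norms,
\begin{equation}\label{flat}
 \|\phi''\|+\jr\|\phi'\|+\jr^2\|\phi\|\le C\Bigl(\|\phi''-r^2\phi\|+\min\bigl\{\jr^{1/2}|\phi'(0)|,\ \jr^{3/2}|\phi(0)|\bigr\}\Bigr).
\end{equation}
To see this, multiply $\phi''-r^2\phi$ by $\jr^2\bar\phi$, integrate, and use Poincar\'e's inequality.
The boundary term is the product of the two entries of the minimum.
By the trace inequality, each entry is bounded by a constant times the left side.

\subsection{Changes of variables}\label{app:diffeo}
Let $m>D/2+1$ be an integer and $\cS=\R^d\times(-1,0)$.
There is $\delta_1>0$ with the following property.
Suppose $\zeta-z\in H^m(\cS)$ vanishes on $\partial\cS$ and $\|\zeta-z\|_{W^{1,\infty}}\le\delta_1$.
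Then $\Psi=(x,\zeta)$ is a $C^1$ diffeomorphism of $\cS$.
The map $h\mapsto h\circ\Psi^{-1}$ is bounded on $H^m$, locally uniformly in $\zeta$, and is jointly continuous in $(h,\zeta)$.
After extension to $\R^D$, this follows from \cite[Theorem~1.1]{IKT}.

\end{document}
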